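\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{\varepsilon}
\def\p{\partial}
\def\qed{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\title{Exact lifespan and universal blow-up surface\\
for semilinear damped wave equations\\
with sub-Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Lai and Takamura proved upper bounds of the lifespan for semilinear wave equations with scattering damping, sub-Strauss exponent and non-negative data. We determine the asymptotic value of the lifespan in every dimension $n\ge2$, for every sub-Strauss exponent and all non-zero smooth compactly supported data, with no sign condition.

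After rescaling, the solution and its whole blow-up surface converge to those of an undamped problem. This problem remembers the data and the damping only through one function on the sphere, or one number for radial data. In particular, the first singularity appears deep inside the light cone. For $n\ge4$ these results seem to be new even without damping. The main step is a local estimate which makes blow-up stable without any comparison principle.
\end{abstract}

\section{Introduction}
\par\quad
This paper concerns the initial value problem
\begin{equation}\label{ivp}
\left\{
\begin{array}{l}
\d u_{tt}-\Delta u+\frac{\mu}{(1+t)^\beta}u_t=|u|^p
\quad\mbox{in}\ \R^n\times[0,\infty),\\
u(x,0)=\e f(x),\ u_t(x,0)=\e g(x),\quad x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge2$, $\mu\ge0$, $\beta>1$, and $\e>0$ is small. In the classification of Wirth \cite{Wirth}, $\beta>1$ is the scattering case, in which linear solutions approach free waves. We write $T(\e)$ for the lifespan.

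We begin with the case $\mu=0$. The critical power is the Strauss exponent $p_S(n)$, the positive root of
\[
\gamma=\gamma(p,n):=2+(n+1)p-(n-1)p^2=0;
\]
see John \cite{John}, Georgiev, Lindblad and Sogge \cite{GLS}, Tataru \cite{Tataru} and the references there. For $1<p<p_S(n)$ the lifespan has the order $\e^{-2p(p-1)/\gamma}$, except when $n=2$, $p\le2$ and $\int g\,dx\ne0$. The finer question is whether the normalized lifespan converges as $\e\to0$. To our knowledge the situation is as follows.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$\mu=0$ & order of $T(\e)$ & existence of a limit\\
\hline
$n=2$, $p\ge2$ & Lindblad \cite{Lindblad}, Zhou \cite{Zhou} & \cite{Lindblad}, \cite{Zhou}\\
\hline
$n=3$ & Lindblad \cite{Lindblad} & \cite{Lindblad}\\
\hline
$n\ge4$ & Lai \& Zhou \cite{LZ}, Takamura \cite{Takamura} & not known\\
\hline
\end{tabular}
\end{center}

For $\mu>0$, Lai and Takamura \cite{LT} introduced a bounded multiplier and proved for non-negative data that
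\begin{equation}\label{LTbound}
T(\e)\le
\left\{
\begin{array}{ll}
C\e^{-2p(p-1)/\gamma} & \mbox{for}\ 1<p<p_S(n),\\
C\e^{-(p-1)/(3-p)} & \mbox{for}\ n=2,\ 1<p<2,\ \int g\,dx\neq0.
\end{array}
\right.
\end{equation}
For $n=p=2$ and $\int g\,dx\ne0$ their bound is weaker than the undamped one. Wakasa and Yordanov \cite{WY} obtained blow-up for $p=p_S(n)$, and Liu and Wang \cite{LW} obtained global existence above $p_S(n)$ for $n=3,4$. Recent work treats dampings which just fail to be integrable \cite{NP} and space-dependent scattering dampings \cite{AMW}.

Bounds such as (\ref{LTbound}) do not tell when or where the solution blows up, nor how the damping affects the blow-up. We answer these questions for all $n\ge2$ and all $1<p<p_S(n)$. Seen on the scale of the lifespan, the $p$-th power of the linear solution collapses to a measure on the light cone, and this measure drives a universal nonlinear problem. We prove that the blow-up surface of (\ref{ivp}) converges to the blow-up surface of that problem. The idea of such a rescaled problem goes back to Lindblad \cite{Lindblad}.

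\begin{rem}
A perturbation argument shows only that $u$ lives at least as long as the limit solution. The difficulty is to show that it cannot live longer. For $\mu=0$ and $n\le3$ one can use the positivity of the fundamental solution, but this fails for $n\ge4$. We use instead Lemma \ref{apriori}, a local combination of the energy and virial identities with the test function method of \cite{MP}. It is in the spirit of Levine \cite{Levine}, Antonini and Merle \cite{AM}, and Merle and Zaag \cite{MZ}, who deal with $|u|^{p-1}u$.
\end{rem}

The results are stated in Section 2. Section 3 describes the linear solution, and Section 4 the rescaled problem. Sections 5 and 6 bound the blow-up surface from below and from above. The proofs are completed in Section 7.

\section{Main Result}
\par\quad
Throughout, $f,g\in C_0^\infty(\R^n)$ are real, are supported in $|x|\le R$, and do not both vanish identically. We assume $1<p<p_S(n)$, that is, $\gamma>0$, and put
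\[
k:=\frac{n-1}{2},\qquad q:=p+1,\qquad \nu:=n-kp,\qquad Q:=t^2-|x|^2.
\]
Then $2<q<2(n+1)/(n-1)$, $\nu>0$ and $\nu+1-k>0$. Backward cones are denoted by
\[
K(x,t):=\{(x',t'):0\le t'<t-|x-x'|\}.
\]

\begin{Def}\label{def}
A solution of (\ref{ivp}) in a backward cone $K$ is a function $u\in L^q(K)$ which vanishes for $|x|>t+R$ and satisfies (\ref{ivp}), including the initial conditions, in the sense of distributions. The blow-up surface and the lifespan are
\[
T_\e(x):=\sup\{t:\mbox{there is a solution in }K(x,t)\},\qquad T(\e):=\inf_xT_\e(x).
\]
\end{Def}
Solutions are unique, and $T(\e)$ is the lifespan of the energy solution used in \cite{LT}; see Lemma \ref{local}.

Let $u^0$ solve the linear damped equation with data $(f,g)$. Its radiation field, which exists by Lemma \ref{linear}, defines a function on the sphere:
\begin{equation}\label{cdef}
F(s,\omega):=\lim_{r\to\infty}r^ku^0(r\omega,r+s),\qquad
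c(\omega):=\int_{\R}|F(s,\omega)|^pds.
\end{equation}
For any continuous $c\ge0$ on $S^{n-1}$ with $c\not\equiv0$, consider the limit problem
\begin{equation}\label{limit}
\Box U=|U|^p+c(x/|x|)\,|x|^{-kp}\,\delta(t-|x|),\qquad U=0\ \mbox{ for }t<|x|,
\end{equation}
where $\Box=\p_t^2-\Delta$. Its precise meaning is $U=U_c+\Box^{-1}|U|^p$. Here $\Box^{-1}$ is the retarded solution operator, and
\begin{equation}\label{Uc}
U_c(x,t):=\frac{\Gamma(\nu)}{2^{\nu+1}\pi^k\Gamma(\nu+1-k)}\,Q^{\nu-k}
\int_{S^{n-1}}\frac{c(\omega)\,d\omega}{(t-x\cdot\omega)^\nu}\qquad(t>|x|).
\end{equation}
A solution in $K$ is required to satisfy $Q^\alpha U\in L^q(K)$, with $\alpha$ slightly less than $k-n/q$. We define its blow-up surface $T_c(x)$ as in Definition \ref{def}, and set $T^*(c):=\inf T_c$.

\begin{prop}\label{prop}
The function $T_c$ is finite and $1$-Lipschitz, and $T_c(x)>|x|$. Moreover $T^*(\lambda c)=\lambda^{-2(p-1)/\gamma}T^*(c)$ for $\lambda>0$, and
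\[
C_1\|c\|_{L^\infty}^{-2(p-1)/\gamma}\le T^*(c)\le C_2\|c\|_{L^1}^{-2(p-1)/\gamma}
\]
with positive constants $C_1,C_2$ depending only on $n$ and $p$.
\end{prop}

\begin{thm}\label{thm1}
Let $n\ge2$, $1<p<p_S(n)$, $\mu\ge0$ and $\beta>1$. If $n=2$ and $p\le2$, assume $\int g\,dx=0$. Then $c$ in (\ref{cdef}) is continuous and not identically zero, and
\begin{equation}\label{main}
\lim_{\e\to0}\e^{2p(p-1)/\gamma}\,T(\e)=T^*(c)\in(0,\infty).
\end{equation}
With $h=\e^{2p(p-1)/\gamma}$, the following also hold as $\e\to0$.
\begin{itemize}
\item[(i)] $hT_\e(x/h)\to T_c(x)$ locally uniformly in $\R^n$.
\item[(ii)] $h^{-2/(p-1)}u(x/h,t/h)\to U(x,t)$ in $L^q_{\rm loc}(\{|x|<t<T_c(x)\})$.
\item[(iii)] There is $\delta>0$ such that, for small $\e$, every point $x$ with $T_\e(x)=T(\e)$ satisfies $|x|\le(1-\delta)T(\e)$.
\end{itemize}
\end{thm}

\begin{rem}
For radial data $c$ is constant, and (\ref{main}) reads
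\[
T(\e)=\big(T^*(1)+o(1)\big)\left(\e^p\int_{\R}|F(s)|^pds\right)^{-2(p-1)/\gamma}.
\]
The constant $T^*(1)$ and, up to a dilation, the limiting blow-up surface depend only on $n$ and $p$. All small radial solutions therefore have the same limit, whatever the data and the damping.
\end{rem}

In the two remaining cases the limit depends only on
\[
I_g:=e^{-\mu/(\beta-1)}\int_{\R^n}g(x)\,dx.
\]

\begin{thm}\label{thm2}
Let $n=p=2$ and $I_g\ne0$. Then
\[
\lim_{\e\to0}\e\sqrt{\log(1/\e)}\;T(\e)=\frac{2\sqrt2\,\pi\,T^*(1)}{|I_g|}.
\]
The statements (i)--(iii) hold with $h=\e\sqrt{\log(1/\e)}$ and $c\equiv I_g^2/(8\pi^2)$.
\end{thm}

\begin{thm}\label{thm3}
Let $n=2$, $1<p<2$ and $I_g\ne0$. The solution of
\begin{equation}\label{ode}
\psi''=\tau^{1-p}|\psi|^p,\qquad\psi(0)=I_g/(2\pi),\quad\psi'(0)=0
\end{equation}
blows up at a finite $\tau_*$, and
\[
\lim_{\e\to0}\e^{(p-1)/(3-p)}\,T(\e)=\tau_*.
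\]
The statements (i)--(iii) hold with $h=\e^{(p-1)/(3-p)}$, with $U=\psi(\sqrt Q)/\sqrt Q$, and with the hyperboloid $(\tau_*^2+|x|^2)^{1/2}$ in place of $T_c(x)$.
\end{thm}

\begin{rem}
In Theorems \ref{thm2} and \ref{thm3} the damping multiplies the asymptotic lifespan by exactly
\[
\exp\left(\frac{\mu(p-1)}{(\beta-1)(3-p)}\right).
\]
For Theorem \ref{thm3} this follows from the scaling $\psi\mapsto L^{(3-p)/(p-1)}\psi(L\tau)$. We do not have a closed formula for $T^*(1)$. The cases $n=1$ and $p=p_S(n)$ are not treated here.
\end{rem}

\section{Asymptotics of the Linear Solution}
\par\quad
From now on we translate time so that the data are given at $t_0:=R+1$. This translates $F$ in $s$ and does not change $c$. The damping coefficient becomes $b(t)=\mu(t-R)^{-\beta}$. With $r=|x|$, $\omega=x/r$ and $\sigma=t-r$, all solutions are supported in $\{t\ge t_0,\ \sigma\ge1\}$.

Let $m(t)=\exp(-\int_t^\infty b)$ be the multiplier of \cite{LT}. The function $v=m^{1/2}u$ satisfies
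\begin{equation}\label{veq}
\Box v=Vv+a|v|^p,\qquad V=\frac{b'}{2}+\frac{b^2}{4},\quad a=m^{(1-p)/2}\ge1,
\end{equation}
and for every $j\ge0$
\[
|(t\p_t)^jV|\lesssim t^{-1-\beta},\qquad|(t\p_t)^j(a-1)|\lesssim t^{1-\beta}.
\]
We put $v^0=m^{1/2}u^0$.

The letter $\Lambda$ denotes any of the vector fields
\[
S=t\p_t+x\cdot\nabla,\qquad L_i=t\p_i+x_i\p_t.
\]
They satisfy $\Box S=(S+2)\Box$ and $\Box L_i=L_i\Box$, and they span all directions at each point with $t>r$. In the coordinates $(r,\sigma,\omega)$ and for $r\ge t/2$, they are combinations of $r\p_r$, $\sigma\p_\sigma$ and vector fields on the sphere, with coefficients smooth in $(\sigma/r,\omega)$.

\begin{lem}\label{linear}
Let $d=k+1$ if $I_g=0$, and $d=k$ otherwise. Let $\eta_1=\min\{\beta-1,1/4\}$. The radiation field $F$ exists, is smooth, vanishes for $s\le1$, and is not identically zero. It satisfies $|(s\p_s)^j\p_\omega^lF|\lesssim s^{-d}$ for all $j,l$. For $j=0,1$ and $t\ge t_0$,
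\begin{align}
|\Lambda^jv^0|&\lesssim t^{-k}\sigma^{-d},\label{lin1}\\
|\Lambda^j(v^0-r^{-k}F(\sigma,\omega))|&\lesssim t^{-k}\sigma^{-d}(\sigma/t)^{\eta_1}\quad\mbox{if }r\ge t/2.\label{lin2}
\end{align}
If $n=2$, then for $t>r$
\begin{equation}\label{lin3}
\lim_{h\to0}h^{-1}v^0(x/h,t/h)=\frac{I_g}{2\pi\sqrt Q},\qquad
\lim_{s\to\infty}\sqrt s\,F(s,\omega)=\frac{I_g}{2\sqrt2\,\pi}.
\end{equation}
\end{lem}
{\it Proof.} The equation $y''+\lambda^2y=Vy$ has a solution $y=e^{i\lambda t}H(t,\lambda)$, where
\[
H(t,\lambda)=1+\int_t^{t+i\infty}\frac{e^{2i\lambda(s-t)}-1}{2i\lambda}V(s)H(s,\lambda)\,ds.
\]
Indeed, $V$ is holomorphic and $O(|s|^{-1-\beta})$ for ${\rm Re}\,s>t_0-1/2$. If $t$ lies in this half-plane, $|{\rm Im}\,t|<{\rm Re}\,t$ and ${\rm Re}\,\lambda>0$, the fraction is bounded by $|s-t|\lesssim|s|$. So the Volterra series converges to a holomorphic function $H=1+O(|t|^{1-\beta})$. By Cauchy's estimates,
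\begin{equation}\label{H}
|(t\p_t)^j(\lambda\p_\lambda)^l(H-1)|\lesssim t^{1-\beta}\qquad(t\ge t_0,\ \lambda>0).
\end{equation}
The Wronskian of $y$ and $\bar y$ is $-2i\lambda$. Setting $y_1=m^{-1/2}y$ and $\lambda=|\xi|$, we obtain
\begin{gather*}
v^0=\frac{2}{(2\pi)^n}\,{\rm Re}\int e^{i(x\cdot\xi+\lambda t)}H(t,\lambda)A(\xi)\,d\xi,\\
A=m(t_0)\,\frac{\overline{y_1(t_0)}\,\hat g-\overline{y_1'(t_0)}\,\hat f}{2i\lambda}.
\end{gather*}
Here $A\not\equiv0$, since $v^0\not\equiv0$.

Let $\lambda$ be small with $|\arg\lambda|\le\pi/4$. We have $(my_1')'=-\lambda^2my_1$ and $y_1'(1/|\lambda|)=O(|\lambda|)$. Hence $y_1'=O(|\lambda|)$ on $[t_0,1/|\lambda|]$. Comparison with $y_1(|\lambda|^{-1/2})$ then gives $y_1(t_0)\to1$ as $\lambda\to0$. Consequently, for all $l$ and $M$,
\begin{equation}\label{A}
|\p_\xi^lA|\lesssim\lambda^{d-k-1-|l|}(1+\lambda)^{-M},\qquad
\lim_{\xi\to0}2i\lambda A(\xi)=I_g.
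\end{equation}

Decompose the integral into dyadic pieces $\lambda\approx N$. If $Nt\le1$, a piece and its $\Lambda$-derivatives are $O(N^{k+d})$. If $Nt\ge1$ and $r\le t/2$, integration by parts in $\lambda$ gains an arbitrary power of $(Nt)^{-1}$. These contributions sum to $O(t^{-k-d})$.

If $Nt\ge1$ and $r\ge t/2$, we apply stationary phase on the sphere. The part with phase $\lambda(t+r)$ is again $O(N^{k+d}(Nt)^{-M})$. The part with phase $\lambda\sigma$, and its derivatives by $r\p_r$, $\sigma\p_\sigma$ and $\p_\omega$, are
\[
O\big(t^{-k}N^d(1+N)^{-M}(1+N\sigma)^{-M}\big).
\]
Its leading term is the corresponding piece of $r^{-k}F(\sigma,\omega)$, where
\[
F(s,\omega)=\frac{2}{(2\pi)^{k+1}}\,{\rm Re}\left(e^{i\pi k/2}\int_0^\infty e^{i\lambda s}A(-\lambda\omega)\lambda^kd\lambda\right).
\]
By (\ref{H}), the remainder has an additional factor $t^{1-\beta}+(Nt)^{-1}$. The pieces of $F$ with $Nt\le1$ sum to $O(t^{-d})$. Summation over $N$ gives (\ref{lin1}), (\ref{lin2}) and the bounds on $F$.

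The formula for $F$ shows that $F\not\equiv0$. Finally, after rescaling $\xi$, the same bounds allow us to pass to the limit piece by piece, replacing $H$ by $1$ and $A$ by $I_g/(2i\lambda)$. This gives (\ref{lin3}). \qed

\section{The Rescaled Problem}
\par\quad
We distinguish three cases, and define a small number $h=h(\e)$ in each.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
(A) & Theorem \ref{thm1}, where $dp>1$ & $h=\e^{2p(p-1)/\gamma}$\\
\hline
(B) & Theorem \ref{thm2} & $\e^2h^{-2}\log(1/h)=1$\\
\hline
(C) & Theorem \ref{thm3} & $h=\e^{(p-1)/(3-p)}$\\
\hline
\end{tabular}
\end{center}
In all cases $\e^p\le h^{\gamma/(2(p-1))}$. Put
\[
v^h=h^{-2/(p-1)}v(x/h,t/h),\qquad
\ell^h=\e h^{-2/(p-1)}v^0(x/h,t/h),\qquad w^h=v^h-\ell^h.
\]
Put also $V_h=h^{-2}V(t/h)$ and $a_h=a(t/h)$. For $t<ht_0$ we set $\ell^h=w^h=V_h=0$ and $a_h=1$. Then (\ref{ivp}) is equivalent to
\begin{equation}\label{inteq}
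w^h=W^h+\Box^{-1}{\cal N}_h(w^h),
\end{equation}
where
\[
W^h=\Box^{-1}(a_h|\ell^h|^p),\qquad
{\cal N}_h(w)=V_hw+a_h\big(|\ell^h+w|^p-|\ell^h|^p\big).
\]
We regard the limit problem as the case $h=0$ of (\ref{inteq}), with $V_0=0$, $a_0=1$ and
\[
\begin{array}{lll}
\ell^0=0, & W^0=U_c & \mbox{in (A) and (B)},\\
\ell^0=I_g/(2\pi\sqrt Q), & W^0=\Box^{-1}|\ell^0|^p & \mbox{in (C)}.
\end{array}
\]

All functions are now supported in $t\ge r$, and we work on bounded subsets of this cone. Constants may depend on the size of the subset, but not on $h$. Let
\[
B:=t^{-k}\sigma^{-1/p}.
\]
By Lemma \ref{linear}, $\ell^h\to\ell^0$ pointwise in $t>r$, and for $j=0,1$ and $t>ht_0$
\begin{equation}\label{ell}
|\Lambda^j\ell^h|\lesssim\rho_h(\sigma)B\lesssim B.
\end{equation}
Here $\rho_h(\sigma)=0$ for $\sigma<h$. For $\sigma\ge h$ it equals $(h/\sigma)^{d-1/p}$ in (A), $(\log(1/h))^{-1/2}$ in (B), and $\sigma^{1/p-1/2}$ in (C).

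We use the following scale-invariant form of the estimate of \cite{GLS}.

\begin{lem}[Tataru \cite{Tataru}]\label{tataru}
Let $2\le q\le2(n+1)/(n-1)$, $\alpha<k-n/q$ and $\kappa=(n+1)/q-k$. If $G$ is supported in $t\ge|x|$, then
\[
\|Q^\alpha\Box^{-1}G\|_{L^q}\le C_0\|Q^{\alpha+\kappa}G\|_{L^{q'}}.
\]
\end{lem}
By causality, both norms may be restricted to a backward cone $K$, or to $K\cap\{t<\tau\}$. We take $q=p+1$ and $\alpha=k-n/q-\eta$, and write
\[
\|w\|_Y=\|Q^\alpha w\|_{L^q},\quad
\|G\|_Z=\|Q^{\alpha+\kappa}G\|_{L^{q'}},\quad
\|{\cal V}\|_P=\|Q^\kappa{\cal V}\|_{L^{q/(p-1)}}.
\]
Then $\|{\cal V}w\|_Z\le\|{\cal V}\|_P\|w\|_Y$. The norm $P$ is invariant under ${\cal V}\mapsto h^{-2}{\cal V}(\cdot/h)$, and $\kappa>0$. Hence
\begin{equation}\label{Vh}
\|V_h\|_P\lesssim1,\qquad\|V_h\|_{P(t>\delta)}\lesssim(h/\delta)^{\beta-1}.
\end{equation}

Since $\gamma>0$, we can fix $\vartheta$ with
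\[
\max\{0,k-\nu\}<\vartheta<\min\{1,k(p-1)/q\}.
\]
Set $D:=t^{1-kp}(t/\sigma)^\vartheta$. Let $\eta_0=\eta_1\min\{1,p-1\}$, decreased in case (C) so that $\eta_0\le1-p/2$.

\begin{lem}\label{weights}
If $\eta>0$ is small enough, then on bounded sets
\begin{gather*}
B^{p-1}\in P,\qquad D\in Y,\qquad B^p(\sigma/t)^{\eta_0}\in Z,\\
\||w|^{p-1}\|_P+\|B|w|^{p-1}\|_Z\lesssim\|w\|_Y^{p-1}.
\end{gather*}
\end{lem}
{\it Proof.} The function $t^{s_1}\sigma^{s_2}$ is locally in $L^l$ on the closed cone if $s_2>-1/l$ and $s_1+s_2>-(n+1)/l$. In particular $Q^sB\in L^q$ for $s>1/(pq)$. We have
\[
\frac1{pq}-\alpha=\frac{\gamma}{2pq}+\eta,\qquad
\frac{\kappa}{p-1}-\frac1{pq}=\frac{\gamma}{2pq(p-1)},\qquad
\alpha+\kappa=\frac1q-\eta.
\]
This gives the two statements about $P$. It also shows that $\alpha+\kappa-(p-1)\alpha>1/(pq)$ for small $\eta$. H\"older's inequality then gives the bound for $B|w|^{p-1}$.

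For $D\in Y$ and $B^p(\sigma/t)^{\eta_0}\in Z$, the conditions on $s_2$ are $k(p-1)/q-\eta>\vartheta$ and $\eta<\eta_0$, respectively. In both cases the condition on $s_1+s_2$ is $2\eta<\gamma/(2q)$. \qed

We fix such an $\eta$. The next lemma identifies the force acting on the limit solution.

\begin{lem}\label{first}
On bounded sets, $W^h\to W^0$ in $Y$ and $\|\Lambda W^h\|_Y\lesssim1$. Moreover $|U_c|\lesssim\|c\|_{L^\infty}D$, and $\Box U_c$ is the measure in (\ref{limit}).
\end{lem}
{\it Proof.} {\it Step 1: the initial time.} When $\Lambda$ is applied to $a|v^0|^p{\bf 1}_{t\ge t_0}$, the jump produces a term $\delta(t-t_0)G_0(x)$, with $G_0$ bounded and supported in $|x|\le R$. Its retarded solution $\phi$ is a finite energy free wave for $t>t_0$. Let $\zeta(t)$ be smooth, equal to $0$ for $t\le t_0+1$ and to $1$ for $t\ge t_0+2$. Then
\[
\phi=(1-\zeta)\phi+\Box^{-1}[\Box,\zeta]\phi.
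\]
So $Q^\alpha\phi\in L^q(\R^{n+1})$, by Sobolev's inequality and Lemma \ref{tataru}. After rescaling, the contribution of $\phi$ to $\|\Lambda W^h\|_Y$ is
\[
O\big(\e^ph^{2\alpha+(n+1)/q-2/(p-1)}\big)=O\big(h^{\gamma/(2q)-2\eta}\big).
\]
We may therefore ignore this term below.

In case (C), $|\Lambda^j(a_h|\ell^h|^p)|\lesssim B^p(\sigma/t)^{\eta_0}$ for $j=0,1$. The statements about $W^h$ then follow from Lemmas \ref{tataru} and \ref{weights} and dominated convergence. It remains to treat (A) and (B).

{\it Step 2: the main part of the source.} Let $\chi$ be smooth, equal to $0$ on $(-\infty,t_0]$ and to $1$ on $[2t_0,\infty)$. Define
\[
M^h=\chi(r/\sigma)\,r^{-kp}G^h(\sigma,\omega),\qquad
G^h=\e^ph^{kp-2p/(p-1)}|F(\sigma/h,\omega)|^p.
\]
Thus $G^h=h^{-1}|F(\sigma/h,\omega)|^p$ in (A), and $G^h$ is this expression divided by $\log(1/h)$ in (B). By Lemma \ref{linear},
\begin{equation}\label{G}
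|G^h|+|\sigma\p_\sigma G^h|+|\p_\omega G^h|\lesssim\frac{\rho_h(\sigma)^p}{\sigma},\qquad
\int_0^\delta G^h(s,\omega)\,ds\to c(\omega)
\end{equation}
for every $\delta>0$. In case (B), $c\equiv I_g^2/(8\pi^2)$ by (\ref{lin3}). Note also that $\rho_h$ is bounded, tends to zero pointwise, and satisfies $\int_0^T\rho_h^p\,ds/s\lesssim1$.

The derivative of $|z|^p$ is locally H\"older continuous of order $\min\{1,p-1\}$. So (\ref{lin1}) and (\ref{lin2}) give
\[
|\Lambda^j(a_h|\ell^h|^p-M^h)|\lesssim\rho_h^pB^p(\sigma/t)^{\eta_0}\qquad(j=0,1).
\]
The right-hand side tends to zero in $Z$. It therefore suffices to study $\Box^{-1}M^h$.

{\it Step 3: integration along null rays.} The fundamental solution is $(2\pi^k)^{-1}\chi_+^{-k}(Q)$ for $t>0$, where $\chi_+^z(y)=y_+^z/\Gamma(z+1)$ is continued analytically in $z$; see \cite[Section 6.2]{Hormander}. We slice $M^h$ into the cones $\sigma=s$. The source on each slice is locally in $H^{-1}$. Its retarded solution is thus locally in $L^2$, and has no part concentrated on the slice.

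On the ray $\lambda\mapsto(\lambda\omega,s+\lambda)$ the argument of the fundamental solution is linear in $\lambda$:
\[
(t-s-\lambda)^2-|x-\lambda\omega|^2=Q_s\Big(1-\frac{\lambda}{\lambda_s}\Big),
\]
where
\[
Q_s=(t-s)^2-r^2,\qquad\lambda_s=\frac{Q_s}{2(t-s-x\cdot\omega)}.
\]
Here and in the next two displays, $\omega$ is a variable of integration. Substituting $\lambda=\lambda_sy$, we find
\begin{equation}\label{formula}
\Box^{-1}M^h(x,t)=\frac1{2\pi^k}\int_0^\sigma\!\int_{S^{n-1}}G^h(s,\omega)\,Q_s^{-k}\lambda_s^\nu\,J(\lambda_s/s)\,d\omega\,ds,
\end{equation}
with $J(z)=\langle\chi_+^{-k}(1-y),\,y_+^{\nu-1}\chi(zy)\rangle$.

The function $J$ is bounded, because $\nu>0$ and the derivatives of $\chi(zy)$ near $y=1$ are bounded uniformly in $z$. It tends to $\Gamma(\nu)/\Gamma(\nu+1-k)$ as $z\to\infty$, and it vanishes for $z<t_0$. Since $\lambda_s\le t-s$, only $s\le t/2$ contributes to (\ref{formula}). For these $s$, an elementary estimate of the spherical integral gives
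\[
\int_{S^{n-1}}Q_s^{-k}\lambda_s^\nu\,d\omega\lesssim t^{1-kp}\Big(\frac{t}{\sigma-s}\Big)^\vartheta.
\]
The same estimate with $s=0$ gives the bound for $U_c$.

Splitting the $s$-integral at $\sigma/2$ and using (\ref{G}), we obtain $|\Box^{-1}M^h|\lesssim D$. The part $s>\delta$ of (\ref{formula}) tends to zero, and the kernel has a limit as $s\to0$, uniformly in $\omega$. Hence $\Box^{-1}M^h\to U_c$ pointwise in $t>r$, and then in $Y$ and $L^1_{\rm loc}$ by dominated convergence.

Since $M^h$ converges to the measure in (\ref{limit}), this measure is $\Box U_c$. For an arbitrary continuous $c$, use $G^h=h^{-1}{\bf 1}_{[h,2h]}(s)c(\omega)$.

Finally, $\Lambda M^h$ is a finite sum of terms of the same form as $M^h$. In them $\chi$ is replaced by functions with the same support condition and bounded $(z\p_z)$-derivatives, and $G^h$ by functions which are $O(\rho_h^p/\sigma)$. Thus $|\Lambda\Box^{-1}M^h|\lesssim D$. \qed

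\section{Lower Bound of the Blow-up Surface}
\par\quad
For $h\ge0$, let $T^h(x)$ be the supremum of those $t$ for which (\ref{inteq}) has a solution in $Y(K(x,t))$. For $h>0$ we have $T^h(x)=h(T_\e(x/h)+t_0)$. Since $K(x',t-|x-x'|)\subset K(x,t)$, each $T^h$ is $1$-Lipschitz or identically infinite. Also $T^h(x)\ge|x|$. We write $K_\tau=K\cap\{t<\tau\}$.

\begin{lem}\label{gronwall}
Let $z\in Y(K_\tau)$ satisfy $z=z_0+\Box^{-1}G$, where $|G|\le|{\cal V}||z|$ and $\|{\cal V}\|_P\le A$. Then $\|z\|_Y\le C(A)\|z_0\|_Y$.
\end{lem}
{\it Proof.} Divide $K_\tau$ into time slabs on each of which $C_0\|{\cal V}\|_P\le1/2$. Their number is bounded in terms of $A$. If $z_j$ is the norm of $z$ on the $j$-th slab, Lemma \ref{tataru} gives $z_j\le\|z_0\|_Y+\frac12\sum_{i\le j}z_i$. The claim follows by induction on $j$. \qed

We have the pointwise bound
\begin{equation}\label{lip}
|{\cal N}_h(w)-{\cal N}_h(\tilde w)|\lesssim\big(|V_h|+B^{p-1}+|w|^{p-1}+|\tilde w|^{p-1}\big)|w-\tilde w|.
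\end{equation}
By Lemma \ref{weights} and (\ref{Vh}), the first factor is bounded in $P$ when $w$ and $\tilde w$ are bounded in $Y$. For each fixed $w\in Y(K)$,
\begin{equation}\label{Nconv}
{\cal N}_h(w)\to{\cal N}_0(w)\quad\mbox{in }Z(K).
\end{equation}
For the term $V_hw$ this follows from (\ref{Vh}) by splitting at $t=\delta$. For the other term it follows by dominated convergence.

\begin{lem}\label{local}
Let $h\ge0$.
\begin{itemize}
\item[(a)] Solutions of (\ref{inteq}) are unique. A solution in $Y(K_\tau)$ extends to $Y(K_{\tau'})$ for some $\tau'>\tau$.
\item[(b)] $T^0(x)>|x|$, and $T^0$ does not depend on the choice of $\eta$.
\item[(c)] If $h>0$ and $t<T^h(x)$, then $w^h\in W^{1,q}(K(x,t))$. The number $T(\e)$ is the lifespan of the solution of (\ref{ivp}) in $C(H^1)\cap C^1(L^2)$ with support in the cone given by finite propagation speed.
\end{itemize}
\end{lem}
{\it Proof.} (a) Uniqueness follows from (\ref{lip}) and Lemma \ref{gronwall}. On $K_{\tau'}\setminus K_\tau$ we have to solve
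\[
w=\big[W^h+\Box^{-1}({\bf 1}_{t<\tau}{\cal N}_h(w))\big]+\Box^{-1}({\bf 1}_{t\ge\tau}{\cal N}_h(w)).
\]
The bracket is a known element of $Y(K)$. On a thin slab its norm is small, and so are the $P$-norms of $V_h$ and $B^{p-1}$. The contraction principle applies.

(b) The measure of $K(x,|x|+\delta)\cap\{t>r\}$ tends to zero with $\delta$. So the same contraction works on this set, and $T^0(x)>|x|$.

Given a solution $w$ for one admissible $\eta$, write ${\cal N}_0(w)={\cal V}w$ with ${\cal V}\in P$. We can solve $z=W^0+\Box^{-1}({\cal V}z)$ slab by slab in the space $Y$ belonging to any other admissible $\eta$. One of the two spaces contains the other, and uniqueness in the larger one gives $z=w$.

(c) By uniqueness, $w^h$ is supported in $\{t\ge ht_0,\ \sigma\ge h\}$. There the weights are bounded above and below, with constants depending on $h$. Since ${\cal N}_h(0)=0$, its coefficients may be continued smoothly to $t<ht_0$ without changing the equation. Apply Lemma \ref{gronwall} to difference quotients of $w^h$, using $W^h\in W^{1,q}$ from Lemma \ref{first}. This gives $w^h\in W^{1,q}$ in every smaller cone.

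On a time slab below $\inf T^h$, the right-hand side of (\ref{veq}) and its spatial gradient therefore lie in $L^{q'}$, with compact support. They thus lie in $L^{2(n+1)/(n+3)}$. Strichartz's estimate \cite{Strichartz} gives $(v,v_t)\in C(H^{3/2}\times H^{1/2})$. Conversely, an energy solution is locally in $L^q$ by Sobolev's inequality. \qed

\begin{prop}\label{lower}
Let $t<T^0(x)$ and $K=K(x,t)$. For small $h$ the solution $w^h$ exists in $K$, and
\[
\|w^h-w^0\|_{Y(K)}\to0,\qquad\|\Lambda w^h\|_{Y(K)}\lesssim1.
\]
In particular $\liminf_{h\to0}T^h(x)\ge T^0(x)$. Moreover $v^h$ is bounded in $W^{1,q}$ on each compact subset of $\{|x|<t<T^0(x)\}$.
\end{prop}
{\it Proof.} The difference $z=w^h-w^0$ satisfies
\[
z=z_0+\Box^{-1}\big({\cal N}_h(w^h)-{\cal N}_h(w^0)\big),
\]
where
\[
z_0=W^h-W^0+\Box^{-1}\big({\cal N}_h(w^0)-{\cal N}_0(w^0)\big).
\]
By Lemma \ref{first} and (\ref{Nconv}), $z_0\to0$ in $Y(K)$. As long as $\|z\|_{Y(K_\tau)}\le1$, the bound (\ref{lip}) and Lemma \ref{gronwall} give $\|z\|_{Y(K_\tau)}\lesssim\|z_0\|_{Y(K)}$. Continuity in $\tau$ and Lemma \ref{local} (a) now give existence in $K$ and convergence.

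The same holds in a slightly larger cone, so $\Lambda w^h\in Y(K)$ by Lemma \ref{local} (c). We differentiate (\ref{inteq}). The function $\Lambda V_h$ satisfies the same bound as $V_h$, and $\Lambda a_h$ is bounded. Using (\ref{ell}), we get
\[
\begin{array}{l}
|\Lambda{\cal N}_h(w^h)|+|{\cal N}_h(w^h)|\\[3pt]
\quad\lesssim\big(|V_h|+|\Lambda V_h|+B^{p-1}+|w^h|^{p-1}\big)\big(|\Lambda w^h|+|w^h|\big)+B|w^h|^{p-1}.
\end{array}
\]
The terms without $\Lambda w^h$ are bounded in $Z$ by Lemma \ref{weights}. Lemmas \ref{first} and \ref{gronwall} then bound $\Lambda w^h$ in $Y(K)$. The last statement follows from (\ref{ell}), because the fields $\Lambda$ span all directions in $t>r$. \qed

\section{Upper Bound of the Blow-up Surface}
\par\quad
The next lemma says that, if a family of solutions merely exists near a point, then bounds propagate to that point across a spacelike cone. Let ${\cal B}_\rho$ be the ball in $\R^{n+1}$ with radius $\rho$ and center $(x_1,t_1)$.

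\begin{lem}\label{apriori}
Let $0<\theta<1$. Consider a family of solutions $v\in W^{1,q}({\cal B}_{3\rho})$ of
\[
\Box v=Vv+a|v|^p,
\]
where $a\ge1$, and $a$ and $V$ range over a bounded set of $C^3({\cal B}_{3\rho})$. Suppose that the family is bounded in $W^{1,q}$ on each compact subset of
\[
\Omega:={\cal B}_{3\rho}\cap\{t<t_1-\theta|x-x_1|\}.
\]
Then it is bounded in $H^1({\cal B}_{\rho'})$ for some $\rho'>0$.
\end{lem}
{\it Proof.} All constants below are uniform over the family.

{\it Step 1: an $L^p$ bound.} Let $\zeta\in C_0^\infty({\cal B}_{2\rho})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on ${\cal B}_\rho$. Testing the equation with $\zeta^{2p'}$ gives
\[
\int|v|^p\zeta^{2p'}\lesssim\int|v|\zeta^{2p'-2}\lesssim\Big(\int|v|^p\zeta^{2p'}\Big)^{1/p}.
\]
Therefore
\begin{equation}\label{Lp}
\|v\|_{L^p({\cal B}_\rho)}\lesssim1.
\end{equation}

{\it Step 2: an identity without the nonlinear term.} Let $\langle\cdot,\cdot\rangle$ be the Minkowski form of signature $(+,-,\dots,-)$, which we also use to raise indices. Let $X$ be a compactly supported $C^3$ vector field, and put $\varphi=a^{-1}{\rm div}(aX)$.

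Multiply the equation by $Xv+\varphi v/q$ and integrate. The nonlinear term drops out, because
\[
a|v|^p\Big(Xv+\frac{\varphi v}{q}\Big)=\frac1q\,{\rm div}\big(aX|v|^pv\big).
\]
Integration by parts in the other terms gives
\begin{equation}\label{identity}
\begin{array}{l}
\d\int\Big\{\p^jv\,\p_jX^l\,\p_lv-\Big(\frac{{\rm div}X}{2}-\frac{\varphi}{q}\Big)\langle\p v,\p v\rangle\Big\}\\[9pt]
\d\qquad=\int v^2\Big\{\frac{\Box\varphi}{2q}-\frac{\varphi V}{q}+\frac{{\rm div}(VX)}{2}\Big\}.
\end{array}
\end{equation}
This computation is justified by mollification, since $v\in W^{1,q}$ and $\Box v\in L^{q'}$.

{\it Step 3: the choice of $X$.} Fix $\theta'\in(\theta,1)$ and set
\[
\Psi=t_1+2\delta-t-\theta'\sqrt{|x-x_1|^2+\delta^2}.
\]
Then $\Psi(x_1,t_1)>0$ and $\langle\p\Psi,\p\Psi\rangle\ge1-\theta'^2$. On the set where $\Psi\ge0$ and $t\ge t_1-\theta|x-x_1|$, we have $|x-x_1|\le2\delta/(\theta'-\theta)$ and $|t-t_1|\lesssim\delta$. Fix $\delta$ so small that this set lies in ${\cal B}_\rho$. Then
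\[
\{\Psi\ge0\}\cap\big(\overline{{\cal B}_{2\rho}}\setminus{\cal B}_\rho\big)
\]
is a compact subset of $\Omega$.

Take $X^l=\zeta\,\Psi_+^M\,\p^l\Psi$ with a large integer $M$. By hypothesis, the contribution to (\ref{identity}) from outside ${\cal B}_\rho$ is bounded. In ${\cal B}_\rho$, the integrand on the left is
\[
M\Psi_+^{M-1}\Big\{\langle\p\Psi,\p v\rangle^2-\Big(\frac12-\frac1q\Big)\langle\p\Psi,\p\Psi\rangle\langle\p v,\p v\rangle\Big\}+O\big(\Psi_+^M|\p v|^2\big),
\]
where the constant in the error is independent of $M$. In a Lorentz frame whose time axis is $\p\Psi$, the braces equal
\[
\langle\p\Psi,\p\Psi\rangle\Big\{\Big(\frac12+\frac1q\Big)v_t^2+\Big(\frac12-\frac1q\Big)|\nabla v|^2\Big\}.
\]
Since $q>2$, this form is positive definite, uniformly in ${\cal B}_\rho$. For large $M$ it absorbs the error, and we obtain
\begin{equation}\label{cacc}
\int_{{\cal B}_\rho}\Psi_+^{M-1}|\p v|^2\lesssim1+I,\qquad
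I:=\int_{{\cal B}_\rho}\Psi_+^{M-3}v^2.
\end{equation}

{\it Step 4: interpolation.} Let $z=\Psi_+^{(M-1)/2}v$ and $s=4/(M-1)$. By (\ref{cacc}), $\|z\|_{H^1({\cal B}_\rho)}^2\lesssim1+I$. For large $M$, the inequalities of H\"older and Sobolev together with (\ref{Lp}) give
\[
I=\int_{{\cal B}_\rho}|z|^{2-s}|v|^s
\lesssim\|z\|_{L^{2(n+1)/(n-1)}({\cal B}_\rho)}^{2-s}\,\|v\|_{L^1({\cal B}_\rho)}^s
\lesssim(1+I)^{1-s/2}.
\]
As $I$ is finite, $I\lesssim1$. Now (\ref{cacc}) proves the lemma, since $\Psi>0$ near $(x_1,t_1)$. \qed

\begin{prop}\label{upper}
For every $x_0\in\R^n$, $\limsup_{h\to0}T^h(x_0)\le T^0(x_0)$.
\end{prop}
{\it Proof.} Suppose not. Then $T_0:=T^0(x_0)$ is finite, and $T^h(x_0)>T_0+2\delta$ for some $\delta>0$ along a sequence $h\to0$. Choose $\theta\in(0,1)$ with $T_0/\theta<T_0+\delta$. Let $x_1$ minimize $T^0(x)+\theta|x-x_0|$, and put $t_1=T^0(x_1)$. Then
\begin{equation}\label{nonchar}
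T^0(x)\ge t_1-\theta|x-x_1|\quad\mbox{for all }x,\qquad
t_1+|x_1-x_0|\le T_0/\theta<T_0+\delta.
\end{equation}
Moreover $t_1>|x_1|$, by Lemma \ref{local} (b). So there is a ball ${\cal B}_{3\rho}$ centered at $(x_1,t_1)$ whose closure lies in both $\{t>r\}$ and $K(x_0,T_0+2\delta)$.

Each $v^h$ of our sequence belongs to $W^{1,q}({\cal B}_{3\rho})$, and $V_h\to0$, $a_h\to1$ smoothly on this ball. By (\ref{nonchar}) and Proposition \ref{lower}, Lemma \ref{apriori} applies. Thus $v^h$ is bounded in $H^1({\cal B}_{\rho'})$. Since $q<2(n+1)/(n-1)$, a subsequence converges in $L^q({\cal B}_{\rho'})$, and so does the corresponding subsequence of $w^h$.

Let $K'=K(x_1,t_1+\delta')$ with $\delta'>0$ small. By (\ref{nonchar}), the closure of $K'\setminus{\cal B}_{\rho'}$ is a compact subset of $\{t<T^0(x)\}$. It is covered by finitely many cones to which Proposition \ref{lower} applies. Hence the subsequence $w^h$ converges in $Y(K')$.

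By Lemma \ref{first}, (\ref{lip}) and (\ref{Nconv}), the limit solves (\ref{inteq}) with $h=0$ in $K'$. So $T^0(x_1)\ge t_1+\delta'$, which is a contradiction. \qed

\section{Proofs of the Main Results}
\par\quad
{\it Proof of Proposition \ref{prop}.} For $h=0$ and $\ell^0=0$, Lemma \ref{local} uses only $U_c\in Y$. So it applies to every continuous $c$, and $T_c(x)>|x|$.

The function $U_c$ is homogeneous of degree $1-kp$, and
\[
\frac2{p-1}+1-kp=\frac{\gamma}{2(p-1)}.
\]
Hence the scaling $U\mapsto L^{2/(p-1)}U(Lx,Lt)$ replaces $c$ by $L^{\gamma/(2(p-1))}c$. This proves the scaling law. If $\|c\|_{L^\infty}$ is small, then $U_c$ is small in $Y(\{t<1\})$, and the contraction principle gives $T^*(c)\ge1$. The lower bound follows by scaling.

Now let $T<T^*(c)$. Since $\alpha<1/(pq)$, H\"older's inequality shows that $U\in L^p(\{t<T\})$. Test (\ref{limit}) with $\zeta(t/T)^{2p'}$, where $\zeta\in C_0^\infty((1/2,1))$ is non-negative and not identically zero. Young's inequality absorbs the term containing $U$ and leaves
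\[
\|c\|_{L^1}T^\nu\lesssim T^{n+1-2p'}.
\]
Because $\nu-(n+1-2p')=\gamma/(2(p-1))$, this is the upper bound. In particular $T_c$ is finite, and hence $1$-Lipschitz. \qed

{\it Proof of Theorems \ref{thm1} and \ref{thm2}.} In case (A), Lemma \ref{linear} and $dp>1$ show that $c$ is continuous and not identically zero. In both cases $T^0=T_c$ is finite.

Propositions \ref{lower} and \ref{upper} give $T^h\to T^0$ pointwise. The convergence is locally uniform, because the functions are $1$-Lipschitz. This proves (i).

Since $T^h(x)\ge|x|$, the minima of $T^h$ are attained in a fixed ball. They therefore converge to $T^*(c)$, which gives the limit of the lifespan. The minimum points accumulate only at minimum points of $T^0$. These form a compact set on which $|x|<T^*(c)$, and (iii) follows.

Statement (ii) follows from Proposition \ref{lower}, because $\ell^h\to\ell^0$ in $L^q_{\rm loc}(\{t>r\})$ and $m(t/h)\to1$. The time translation by $ht_0$ does not affect the limit.

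In case (B) we have $h=\e\sqrt{\log(1/\e)}\,(1+o(1))$ and $2(p-1)/\gamma=1/2$. The value in Theorem \ref{thm2} follows from $c\equiv I_g^2/(8\pi^2)$ and the scaling law. \qed

{\it Proof of Theorem \ref{thm3}.} It remains only to compute $T^0$ in case (C); the preceding argument then applies unchanged.

Since $p<2$, the problem (\ref{ode}) has a unique local solution. With $\tau=\sqrt Q$, we have $\Box(\psi/\tau)=\psi''/\tau$ in $t>r$. So $U=\psi(\tau)/\tau$ solves $\Box U=|U|^p$ there. The function $w=U-\ell^0$ satisfies $w=O(Q^{1-p/2})$ and $Q\,dw/dQ=O(Q^{1-p/2})$ as $Q\to0$. Hence no boundary term appears on the light cone. Thus $w=\Box^{-1}|U|^p$, and $w$ is the solution $w^0$ in $\{\tau<\tau_*\}$.

The function $\psi$ is convex, and $\psi'>0$ for $\tau>0$. If $\tau_*$ were infinite, then $U$ would be bounded below by a positive constant for large $\tau$. But rescaling (\ref{Lp}) shows that the mean of $|U|^p$ over a ball of radius $L$ is $O(L^{-2p'})$, whenever the concentric ball of radius $3L$ lies in $\{t>r\}$. This is a contradiction, so $\tau_*<\infty$.

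Near $\tau_*$ we have $\psi\to\infty$ and $\psi'^2\lesssim\psi^{p+1}$. Hence $\psi\gtrsim(\tau_*-\tau)^{-2/(p-1)}$, and $U$ is not in $L^q$ near any point of the hyperboloid $\tau=\tau_*$. By uniqueness,
\[
T^0(x)=(\tau_*^2+|x|^2)^{1/2}.
\]
This completes the proof. \qed

\end{document}
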